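\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title{An optimal form of Siegel's lemma with additional conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $w$-dimensional subspace $W$ of $K^N$, where $K$ is a number field of degree $d$, and subspaces $V_1,\dots,V_M$ of dimension at most $s<w$. We bound the least height of a point of $W$ lying in no $V_i$ in terms of $M$, the sum $\sum \HH(V_i)^{-d}$, and either the height or the slopes of $W$. Both bounds have the best possible order for all $K$, $w$ and $s$, and the second has it for each individual $W$. The constant is at most $100(\log_2 4wd)^{3/2}|\DD_K|^{1/d}$. In the bound by slopes, this power of the discriminant cannot be lowered while the dependence on $w$ stays polylogarithmic.
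\end{abstract}

\maketitle

\section{Introduction and notation}

Let $K$ be a number field of degree $d$, with ring of integers $O_K$ and discriminant $\DD_K$. In the form given to it by Bombieri and Vaaler \cite{BV}, Siegel's lemma says that a $w$-dimensional subspace $W\neq 0$ of $K^N$ contains a point $x\ne0$ with $H(x)\le |\DD_K|^{1/2d}\HH(W)^{1/w}$. The heights $H$ and $\HH$ are recalled below. Fukshansky required the point to miss finitely many smaller subspaces as well.

\begin{thm}[\cite{F1}]\label{old}
Let $1\le s<w$, and let $V_1,\dots,V_M\subset K^N$ be nonzero subspaces of dimension at most $s$. Some $x\in W\setminus\bigcup V_i$ satisfies
\begin{equation}\label{oldbound}
H(x)\le C\,\HH(W)^d\Big\{\Big(\sum_{i=1}^M\HH(V_i)^{-d}\Big)^{\frac1{(w-s)d}}+M^{\frac1{(w-s)d+1}}\Big\},
\end{equation}
where $C=2^{w(d+3)}|\DD_K|^{w/2}\big((wd)^w\binom{Nd}{[N/2]d}^{1/2d}\big)^{1/(w-s)}$.
\end{thm}

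He later obtained the bound $\sqrt2\,w|\DD_K|^{(w+1)/2d}M^{1/d}\HH(W)$ in \cite{F2}. Further improvements are due to Gaudron \cite{G1} and Gaudron and R\'emond \cite{GR} for adelic spaces, and to Henk and Thiel \cite{HT} for lattices. If the heights of the $V_i$ are ignored, the problem is to find how many subspaces are needed to cover the points of bounded height. For hyperplanes, the order of this number was found by B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT} over $\mathbb Q$. Di and Hu \cite{DH} recently did the same over number fields, with constants depending on $w$, $d$, $\DD_K$ and the regulator. For subspaces of any dimension over $\mathbb Q$, Balko, Cibulka and Valtr \cite{BCV} proved an upper and a lower bound, and Sudakov and Tomon \cite{ST} showed that the upper bound is sharp for a cube in $\mathbb Z^w$.
\smallskip

We determine the correct order of the bound in Theorem \ref{old}, heights included, for all $K$ and $s$, and we prove it with a constant that is almost independent of the dimension. Fix $W$, integers $1\le s<w$ and $M\geq1$, and a real $S>0$. Put $m=M^{1/d}$. A nonempty collection of at most $M$ subspaces $V_i\subset K^N$ of dimension at most $s$ will be called \emph{admissible} if
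$$\sum_{V_i\subset W,\ \dim V_i=s}\HH(V_i)^{-d}\le S^d .$$
Set
$$t=\min\{10\log_2(4wd),\,30\sqrt w\},\qquad \CC_K(w)=10\,t\sqrt{\log_2(4w)}\ |\DD_K|^{1/d}.$$
Thus $t\geq30$ and $\CC_K(w)\le100(\log_24wd)^{3/2}|\DD_K|^{1/d}$.

\begin{thm}\label{main}
For $0\le l<w$ let
$$F_l=\min_{1\le j\le w-l}\max\Big\{\HH(W)^{\frac1j},\ \Big(m^{\frac{w-j}{w-l-j+1}}\HH(W)\Big)^{\frac1w}\Big\},$$
and let
$$\Psi=\max\Big\{F_{s-1},\ \min\big\{F_s,\ (S\,\HH(W))^{\frac1{w-s}}\big\}\Big\}.$$
For every admissible collection there is a point $x\in (W\cap O_K^N)\setminus\bigcup V_i$ with $H(x)\le\CC_K(w)\Psi$.
\end{thm}

A weaker consequence, easily compared with (\ref{oldbound}), is
\begin{equation}\label{simple}
H(x)\le\CC_K(w)\max\Big\{(S\,\HH(W))^{\frac1{w-s}},\ (M^{1/d}\,\HH(W))^{\frac1{w-s+1}}\Big\}.
\end{equation}
We derive Theorem \ref{main} from a bound adapted to the particular space $W$. It involves the multiplicative slopes $1\le\mu_1\le\dots\le\mu_w$ of $W$, defined below, whose product is $\HH(W)$. Put $R_0=\mu_1$, and for $1\le l<w$ put
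\begin{equation}\label{Rl}
R_l=\min_{l<n\le w}\max\Big\{\mu_n,\ \max_{1\le j\le l}\Big(m^{\frac{n-j}{n-l}}\mu_j\cdots\mu_n\Big)^{\frac1{n-j+1}}\Big\}.
\end{equation}
Let $T=0$ if $S\mu_1\cdots\mu_s<1$, and otherwise let
$$T=\min_{s<n\le w}(S\mu_1\cdots\mu_n)^{\frac1{n-s}}.$$

\begin{thm}\label{slopes}
Let $\Phi=\max\{R_{s-1},\min\{R_s,T\}\}$. For every admissible collection there is a point $x\in (W\cap O_K^N)\setminus\bigcup V_i$ with
$$H(x)\le\CC_K(w)\,\Phi\qquad\text{and}\qquad \HH(x)\le5t\sqrt w\,|\DD_K|^{1/d}\,\Phi .$$
\end{thm}

These bounds are sharp in three respects. Throughout the paper, the constants implied by $\ll$ and $\gg$ depend only on $K$ and $w$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(i)] For all $W,s,M,S$ there is an admissible collection of $s$-dimensional subspaces $V_i\subset W$ such that $\HH(x)\gg\Phi$ for all $x\in W\setminus\bigcup V_i$.
\item[(ii)] For all $w,s,M,S$ and $h\ge1$ there is a $w$-dimensional $W\subset K^{w+1}$ with $h\le\HH(W)\ll h$ and $\Phi\gg\Psi$.
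\item[(iii)] For every $K$ with $|\DD_K|^{1/d}\ge2d$ there are $N$, a subspace $W\subset K^N$ of dimension $2\le w\le|\DD_K|^2+1$, and a hyperplane $V\subset W$ such that
$$H(x)\ge\frac{|\DD_K|^{1/d}}{5d}\,\Phi\qquad\text{for all }x\in W\setminus V.$$
Here $M=1$, $s=w-1$ and $S=1/\HH(V)$.
\end{enumerate}
\end{thm}

By (iii), for each fixed $d\ge2$ the constant of Theorem \ref{slopes} cannot be replaced by $c(d)(\log w)^A|\DD_K|^{1/d-\varepsilon}$ for any $A$ and $\varepsilon>0$. We do not know whether the logarithms are needed, or whether the coarser Theorem \ref{main} allows a smaller power of $|\DD_K|$. Note also that (i) and (ii) concern given values of $M$ and $S$, the parameters of (\ref{oldbound}), and not a prescribed list of the heights $\HH(V_i)$.

Section 2 contains estimates for Gaussian sums. Theorems \ref{main} and \ref{slopes} are proved in Section 3, and Theorem \ref{sharp} in Section 4. Section 5 gives (\ref{simple}) and two other corollaries.
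\bigskip

We now fix the notation. Write $\delta=|\DD_K|^{1/2d}$, and let $\sigma$ run over the $d$ embeddings $K\to\mathbb C$. If the coordinates of $0\neq x\in K^N$ generate the fractional ideal $\mathfrak a$, then
$$H(x)^d=(\mathrm N\mathfrak a)^{-1}\prod_\sigma\max_j|\sigma x_j| .$$

By a \emph{space} we mean a finite-dimensional $K$-vector space $E$ with a finitely generated $O_K$-submodule $\Lambda_E$ spanning it and a conjugation-invariant family of hermitian norms $\|\cdot\|_\sigma$ on the $E\otimes_\sigma\mathbb C$. The basic example is $K^N$, with $O_K^N$ and the standard norms. Subspaces, quotients and the dual $E^\vee$ carry the induced structures. With $\|x\|^2=\sum_\sigma\|x\|_\sigma^2$, the module $\Lambda_E$ is a Euclidean lattice, and the height of $E$ is defined by
$$\det\Lambda_E=(\delta^{\dim E}\,\HH(E))^d .$$
For subspaces of $K^N$ this is Schmidt's height \cite{Sch}, the one used in \cite{BV,F1}, and it is at least $1$. For $x\neq0$ put $\HH(x)=\HH(Kx)$. If $0\ne x\in\Lambda_E$, then
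\begin{equation}\label{amgm}
\HH(x)\le\prod_\sigma\|x\|_\sigma^{1/d}\le\|x\|/\sqrt d .
\end{equation}
The lattice dual to $\Lambda_E$ is $\fd^{-1}\Lambda_{E^\vee}$, where $\fd$ is the different of $K$.

The \emph{slopes} $\mu_1\le\dots\le\mu_n$ of an $n$-dimensional space $E$ are defined as follows: the polygon through the points $(j,\log\mu_1\cdots\mu_j)$ is the lower boundary of the convex hull of the points $(\dim F,\log\HH(F))$, $F\subset E$. We call $E$ \emph{$y$-bounded} if all its slopes are at most $y$. We use the following standard facts; see \cite{Gra,G2}.
\begin{enumerate}
\item[(A)] $\HH(E)=\HH(F)\HH(E/F)$ and $\HH(E^\vee)=\HH(E)^{-1}$. For $F\subset F'\subset E$ the annihilators satisfy $F^\perp/F'^\perp\cong(F'/F)^\vee$, so $\HH(F^\perp)=\HH(F)/\HH(E)$. If a linear bijection $E\to E'$ maps $\Lambda_E$ into $\Lambda_{E'}$ and increases no norm, then $\HH(E')\le\HH(E)$.
\item[(B)] The slopes of $E^\vee$ are the $1/\mu_j$. The slopes of an orthogonal sum are those of its summands. Extension of the ground field does not change slopes.
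\item[(C)] For $y>0$ there is a subspace $E(y)$, a term of the Harder--Narasimhan filtration, whose slopes are the $\mu_j\le y$. The slopes of $E/E(y)$ are the $\mu_j>y$. Every $y$-bounded subspace, and so every point with $\HH(x)\le y$, lies in $E(y)$. Quotients and extensions of $y$-bounded spaces are $y$-bounded.
\item[(D)] (Minkowski) If $1\le n\le w$, some $x\in E\setminus\{0\}$ has $\HH(x)\ll\HH(E)^{1/n}$.
\end{enumerate}
Finally, put
$$\NN_E(y)=\prod_{j=1}^n\max\{1,y/\mu_j\}=\max_{F\subset E}\frac{y^{\dim F}}{\HH(F)} .$$
The maximum is attained at $F=E(y)$.
\smallskip

The argument of \cite{F1} compares the numbers of points of $W$ and of the $V_i$ in a cube. We change it in two ways. First, we count with Gaussian weights, following Banaszczyk \cite{Ban} (see \cite{Bost} for number fields). The reverse Minkowski theorem \cite{RSD} then makes the counts accurate to a factor $3/2$ in all dimensions. Second, we discard in advance the points lying in a subspace of unusually small height. They have small total weight, and no subspace contains much of what remains.

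\section{Gaussian sums over subspaces}

For a discrete subset $X$ of a Euclidean space, let $\rho_r(X)=\sum_{x\in X}e^{-\pi\|x\|^2/r^2}$. For a subset $X$ of a space $E$ we abbreviate $\rho_r(X\cap\Lambda_E)$ to $\rho_r(X)$. If $\Gamma$ is a lattice of rank $n$ with dual $\Gamma^*$, and $z$ lies in its real span, Poisson summation gives
\begin{equation}\label{poisson}
\rho_r(\Gamma+z)=\frac{r^n}{\det\Gamma}\sum_{a\in\Gamma^*}e^{-\pi r^2\|a\|^2}\cos2\pi\langle a,z\rangle .
\end{equation}
Hence $\rho_r(\Gamma+z)\le\rho_r(\Gamma)$, and $r^{-n}\rho_r(\Gamma)$ is nonincreasing in $r$. Summing over the cosets of a subspace $F\subset E$, we get
\begin{equation}\label{sub}
\rho_r(E\setminus F)\le\rho_r(F)\,\rho_r\big((E/F)\setminus\{0\}\big),\qquad \rho_r(E)\le\rho_r(F)\rho_r(E/F).
\end{equation}
If all nonzero vectors of $\Gamma\ne0$ have length at least $\sqrt n$, then
\begin{equation}\label{ban}
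\rho_1(\Gamma)\le5/4,
\end{equation}
because $\rho_1(\Gamma)-1\le e^{-3\pi n/4}\rho_2(\Gamma)\le(2e^{-3\pi/4})^n\rho_1(\Gamma)\le\rho_1(\Gamma)/5$. These observations go back to \cite{Ban}. We also need the theorem of Regev and Stephens-Davidowitz.

\begin{thm}[\cite{RSD}]\label{rsd}
Let $\Gamma$ be a lattice of rank $n$ all of whose sublattices have determinant at least $1$. Then $\rho_{1/u}(\Gamma)\le3/2$ for $u\ge10(\log_2n+2)$.
\end{thm}

The next lemma transfers this to $K$. For the comparison of slopes over $K$ and over $\mathbb Q$ in its proof, compare \cite{BK}.

\begin{lem}\label{rsdK}
If $\dim E\le w$ and all slopes of $E$ are at least $1$, then $\rho_{1/t}(E)\le3/2$.
\end{lem}

\begin{proof}
Assume $E\ne0$. By (\ref{amgm}), nonzero vectors of $\Lambda_E$ have length at least $\sqrt d$. So (\ref{ban}), applied to $\sqrt w\,\Lambda_E$, settles the case $t=30\sqrt w$.

For the other case, choose a nonzero $\mathbb Z$-sublattice $\Gamma\subset\Lambda_E$ minimizing $\lambda=(\det\Gamma)^{1/\operatorname{rank}\Gamma}$. All slopes of $\Gamma\otimes\mathbb Q$ equal $\lambda$, and by (B) so do those of $\Gamma\otimes K$. The natural map $\Gamma\otimes K\to E$ sends $\Gamma\otimes O_K$ into $\Lambda_E$. It increases no norm, since at $\sigma$ it is a restriction of the orthogonal projection of $\Lambda_E\otimes_{\mathbb Z}\mathbb C=\bigoplus_{\sigma'}E\otimes_{\sigma'}\mathbb C$ onto one summand. By (A) and (C), its image $F$ satisfies $1\le\HH(F)\le\lambda^{\dim F}$. Thus $\lambda\ge1$, and Theorem \ref{rsd} applies to $\Lambda_E$.
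\end{proof}

From now on $\tau=t\delta\ge30$.

\begin{lem}\label{mass}
Let $\dim E=n\le w$, $y>0$ and $r=\tau\delta y$. Then
\begin{equation}\label{twosided}
\Big(\frac{(\tau y)^n}{\HH(E)}\Big)^d\le\rho_r(E)\le\frac32\big(\tau^n\NN_E(y)\big)^d .
\end{equation}
In particular, if $E$ is $y$-bounded and $F\subset E$ has codimension $k$, then
\begin{equation}\label{ratio}
\frac{\rho_r(F)}{\rho_r(E)}\le\frac32\,\tau^{-kd}\Big(\frac{\NN_F(y)}{\NN_E(y)}\Big)^d\le\frac32\,\tau^{-kd}.
\end{equation}
If $n=1$, then also
\begin{equation}\label{line}
\rho_r(E\setminus\{0\})\le\tfrac54\,(r/\HH(E))^d .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{poisson}), $\rho_r(E)$ is the left side of (\ref{twosided}) times $\rho_{1/r}(\fd^{-1}\Lambda_{E^\vee})$. This last factor is at least $1$. If $E$ is $y$-bounded, the space with lattice $\fd^{-1}\Lambda_{E^\vee}$ has all slopes at least $1/(\delta^2y)=t/r$. After rescaling, Lemma \ref{rsdK} shows that the factor is at most $3/2$. This proves (\ref{twosided}) for $y$-bounded $E$.

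In general, replace $E$ by the orthogonal sum of the successive quotients of its Harder--Narasimhan filtration. Then multiply the norms on each summand of slope $\mu>y$ by $y/\mu$. Neither step decreases $\rho_r$, the first by (\ref{sub}). The new space has slopes $\min\{\mu_j,y\}$, so it is $y$-bounded and has the same $\NN(y)$. This gives (\ref{twosided}), and (\ref{ratio}) follows.

For (\ref{line}), scale so that $\HH(E)=1$. By (\ref{amgm}) and (\ref{ban}), $\rho_1(E)\le5/4$. If $r\ge1$, then $\rho_r(E)\le r^d\rho_1(E)$. If $r<1$, passing from $\rho_1$ to $\rho_r$ multiplies the term of each nonzero vector by at most $e^{-\pi d(r^{-2}-1)}\le r^d$.
\end{proof}

The same estimates allow us to count subspaces.

\begin{lem}\label{count}
Let $\dim E\le w$, $q=\dim E(y)$ and $k\ge1$. Summing over the $y$-bounded $k$-dimensional subspaces $A\subset E$, we have
$$\sum_A\Big(\frac{y^k}{\HH(A)}\Big)^d\le2\Big(\frac32\Big)^k\big(\tau^{q-k}\NN_E(y)\big)^{kd}.$$
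Every term on the left is at least $1$.
\end{lem}

\begin{proof}
The last assertion holds because $\HH(A)$ is the product of the slopes of $A$. Let $r=\tau\delta y$, and choose $k$ independent random vectors of $\Lambda_A$ with probabilities proportional to $\rho_r$. By (\ref{ratio}), they are linearly dependent over $K$ with probability at most $\frac32\sum_{i\ge1}\tau^{-i}<\frac12$. So the $k$-tuples spanning $A$ have total weight at least $\frac12\rho_r(A)^k$. Every $A$ lies in $E(y)$, and a tuple spans only one subspace. Therefore $\sum_A\rho_r(A)^k\le2\rho_r(E(y))^k$. Applying (\ref{twosided}) to both sides gives the stated bound even for $\sum_A(y^k/\HH(A))^{kd}$.
\end{proof}

Let $E$ be an $R$-bounded space with slopes $\mu_1,\dots,\mu_n$. Put $\nu_j=R/\mu_j$, so that $\nu_1\ge\dots\ge\nu_n\ge1$. Define $G_0=\infty$ and
\begin{equation}\label{Gl}
G_l=\min_{1\le j\le l}(\nu_j\cdots\nu_n)^{\frac{n-l}{n-j}}\qquad(1\le l<n).
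\end{equation}
With successive minima in place of slopes, this quantity appears in \cite{BHPT} for $l=n-1$, and in the upper bound of \cite{BCV} for all $l$. Clearly $G_l$ is nonincreasing in $l$, and $1\le G_l\le\nu_l\cdots\nu_n$.

\begin{lem}\label{water}
Let $n\ge2$ and $p=G_{n-1}$. Then
$$\NN_{E^\vee}(p/R)=\prod_{j=1}^n\max\{1,p/\nu_j\}\le p,\qquad G_l\le\prod_{j=l}^{n-1}\max\{p,\nu_j\}\quad(1\le l<n).$$
\end{lem}

\begin{proof}
The first product equals either $1$ or $p^{n-i+1}/(\nu_i\cdots\nu_n)$ for some $i\le n$, and $\nu_i\cdots\nu_n\ge p^{n-i}$ for every $i$. For the second inequality, take $i<n$ with $\nu_i\cdots\nu_n=p^{n-i}$. If $i\le l$, then $G_l\le p^{n-l}$. If $i>l$, then $G_l\le\nu_l\cdots\nu_n=\nu_l\cdots\nu_{i-1}p^{n-i}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{slopes}}

We first prove a more precise result, which treats each subspace separately.

\begin{thm}\label{measure}
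Let $E$ be an $R$-bounded space of dimension $1\le n\le w$. Put $r=\tau\delta R$ and $\PP(X)=\rho_r(X)/\rho_r(E)$. There is a set $B\subset E$, with $0\in B$ and $\PP(B)\le1/4$, such that every subspace $V\subset E$ of dimension $l<n$ satisfies
\begin{equation}\label{first}
\PP(V\setminus B)\le\tfrac32\,G_l^{-d},
\end{equation}
and, if $l\ge1$,
\begin{equation}\label{second}
\PP(V\setminus B)\le\frac1{16}\Big(\frac{R^l}{\HH(V)\NN_E(R)}\Big)^d+\frac32\,G_{l-1}^{-d}.
\end{equation}
\end{thm}

\begin{proof}
If $n=1$, take $B=\{0\}$. Let $n\ge2$, $p=G_{n-1}$ and $\eta=p/(\tau R)$. Let $A_0=E^\vee(1/\mu_n)\neq0$. Define $B$ as the union of $A_0^\perp$ and of all $R$-bounded subspaces of the form $A^\perp$, where $0\ne A\subset E^\vee$ is $\eta$-bounded.

By (\ref{ratio}), $\PP(A_0^\perp)\le1/20$. If $A\subset E^\vee$ has dimension $k$ and $A^\perp$ is $R$-bounded, then (\ref{ratio}) and (A) give
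\begin{equation}\label{perp}
\PP(A^\perp)\le\frac32\big((\tau R)^k\HH(A)\big)^{-d}=\frac32\,p^{-kd}\Big(\frac{\eta^k}{\HH(A)}\Big)^d .
\end{equation}
With $q=\dim E^\vee(\eta)$, Lemma \ref{water} gives
$$\tau^q\NN_{E^\vee}(\eta)=\prod_{j:\ \eta\mu_j\ge1}p/\nu_j\le p .$$
Summing (\ref{perp}) by means of Lemma \ref{count}, we obtain
$$\PP(B)\le\frac1{20}+\sum_{k\ge1}3\Big(\frac32\Big)^k\tau^{-k^2d}\le\frac1{20}+\frac3{19}<\frac14 .$$

Now let $V$ have dimension $l\ge1$, the case $l=0$ being trivial. Put $k=n-l$, $U=V(R)$ and $u=\dim U$. Since $\NN_V(R)=R^u/\HH(U)\le\nu_1\cdots\nu_u$, inequality (\ref{ratio}) yields
\begin{equation}\label{crude}
\PP(V)\le(\nu_{u+1}\cdots\nu_n)^{-d}\le G_{u+1}^{-d}\qquad\text{if }u<l .
\end{equation}

\emph{Proof of (\ref{first}).} By (\ref{crude}) we may assume that $V$ is $R$-bounded. We may also assume $V\not\subset B$. Let $\alpha_1\le\dots\le\alpha_k$ be the slopes of $A=V^\perp$, and note that $\alpha_1\ge1/\mu_n\ge1/R$. We claim that
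\begin{equation}\label{alpha}
\alpha_i\ge\max\{\eta,\ 1/\mu_{n-i}\}\qquad(1\le i\le k).
\end{equation}
Suppose that $\alpha_1\le\eta$. Then $A'=A(\eta)\ne0$. The slopes of $A'^\perp/V\cong(A/A')^\vee$ are less than $1/\eta\le R$, so $A'^\perp$ is $R$-bounded by (C). Hence $V\subset A'^\perp\subset B$, a contradiction. Next, $E^\vee(\alpha_i)$ contains both $A(\alpha_i)$, which has dimension at least $i$, and $A_0$. As $V\not\subset A_0^\perp$, we have $A_0\not\subset A$. Therefore $\dim E^\vee(\alpha_i)\ge i+1$, which means that $1/\mu_{n-i}\le\alpha_i$. This proves (\ref{alpha}).

By (\ref{alpha}) and Lemma \ref{water},
$$(\tau R)^k\HH(A)\ge\prod_{i=1}^k\max\{p,\nu_{n-i}\}\ge G_l ,$$
and (\ref{first}) follows from (\ref{perp}).

\emph{Proof of (\ref{second}).} If $u=l$, use (\ref{ratio}). If $u\le l-2$, use (\ref{crude}). If $u=l-1$, then (\ref{sub}), (\ref{twosided}) and (\ref{line}) give
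$$\rho_r(V\setminus U)\le\frac32\Big(\frac{(\tau R)^{l-1}}{\HH(U)}\Big)^d\cdot\frac54\Big(\frac{\tau\delta R}{\HH(V/U)}\Big)^d=\frac{15}8\Big(\frac{\delta(\tau R)^l}{\HH(V)}\Big)^d .$$
Divide by $\rho_r(E)\ge(\tau^n\NN_E(R))^d$. Since $\delta\tau^{-k}\le1/30$, we find that $\PP(V\setminus U)$ is at most the first term of (\ref{second}). By (\ref{first}), $\PP(U\setminus B)$ is at most the second.
\end{proof}

\begin{lem}\label{size}
In Theorem \ref{measure}, suppose that $E\subset K^N$. The points $x\ne0$ for which $H(x)>2r\sqrt{\log_24w}$ or $\HH(x)>r\sqrt w$ have probability at most $\frac18+\frac1{2\pi}$.
\end{lem}

\begin{proof}
For $z$ in the real span of $\Lambda_E$, completing the square gives
$$\EE\,e^{2\pi\langle x,z\rangle/r}=e^{\pi\|z\|^2}\rho_r(\Lambda_E-rz)/\rho_r(\Lambda_E)\le e^{\pi\|z\|^2}.$$
Let $f$ be a real linear form of norm at most $c$. Expanding at $z=0$ gives $\EE f^2\le r^2c^2/2\pi$. Markov's inequality gives $\PP(|f|\ge v)\le2e^{-\pi v^2/r^2c^2}$, whence $\EE f^{2b}\le2\,b!\,(r^2c^2/\pi)^b$ for integers $b\ge1$.

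In particular $\EE\|x\|^2\le wdr^2/2\pi$. By (\ref{amgm}), $\HH(x)>r\sqrt w$ has probability at most $1/2\pi$.

Let $c_{\sigma j}\le1$ be the norm of the $j$-th coordinate function on $E\otimes_\sigma\mathbb C\subset\mathbb C^N$. The sum $\sum_jc_{\sigma j}^2$ is the trace of the orthogonal projection onto this subspace, so it is at most $w$. Treating real and imaginary parts separately, we get $\EE|\sigma x_j|^{2b}\le2\,b!\,(2r^2/\pi)^bc_{\sigma j}^2$. As $x$ is integral, $H(x)^{2b}\le\frac1d\sum_{\sigma,j}|\sigma x_j|^{2b}$, and the right side has mean at most $2w\,b!\,(2r^2/\pi)^b$. Take $b=\lceil\log_216w\rceil\le2\log_24w$. With probability at least $7/8$,
$$H(x)^2\le(16w\,b!)^{1/b}\,2r^2/\pi\le4br^2/\pi\le4r^2\log_24w .\qedhere$$
\end{proof}

In the rest of this section $\mu_1,\dots,\mu_w$ are the slopes of $W$. For a given $R$ we put $E=W(R)$ and $n=\dim E$, and $G_l$ refers to $E$ and $R$.

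\begin{lem}\label{mono}
Let $1\le l<w$ and $c>1$. If $R\ge cR_l$, then $n>l$ and $G_l\ge cm$. If $R\le R_l/c$ and $n>l$, then $G_l\le m/c$.
\end{lem}

\begin{proof}
For $l<i\le w$ let
$$g_i(R)=\min_{1\le j\le l}\big(R^{i-j+1}/\mu_j\cdots\mu_i\big)^{\frac{i-l}{i-j}}.$$
The function $g_i(R)/R$ is nondecreasing. If $y_i$ is the solution of $g_i(y_i)=m$, then (\ref{Rl}) reads $R_l=\min_i\max\{\mu_i,y_i\}$. For $l<i\le n$ we have $g_i(R)\le g_n(R)=G_l$, because the bases are at least $1$ and both bases and exponents are nondecreasing in $i$.

If $R\ge cR_l$ and $i$ attains the minimum, then $n\ge i$ and $G_l\ge g_i(R)\ge cm$. If $R\le R_l/c$ and $n>l$, then $\mu_n<R_l$. Hence $y_n\ge R_l\ge cR$, and $g_n(R)\le m/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
Take $R=5\Phi$. Since $\Phi\ge R_{s-1}\ge\mu_s$, we have $n\ge s$. Apply Theorem \ref{measure} to $E=W(R)$. We claim that
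\begin{equation}\label{total}
\sum_i\PP\big((V_i\cap E)\setminus B\big)\le\tfrac1{16}+\tfrac3{10}.
\end{equation}

If $R_s\le\Phi$, then $n>s$ and $G_s\ge5m$ by Lemma \ref{mono}. By (\ref{first}) the sum is at most $\frac32M(5m)^{-d}\le\frac3{10}$.

Otherwise $T\le\Phi$. If $T>0$, then $R>T\ge\mu_{s+1}$, so $n>s$. Moreover $\NN_W(R)\ge R^i/(\mu_1\cdots\mu_i)\ge SR^s$, where $i$ attains the minimum defining $T$. If $T=0$, then $\NN_W(R)\ge R^s/(\mu_1\cdots\mu_s)>SR^s$. In this case no $V_i$ contains $E$, for that would force $n=s$, $V_i=E$ and $S\ge1/\HH(E)=1/(\mu_1\cdots\mu_s)$. So in both cases every $V_i\cap E$ is a proper subspace of $E$, and $\NN_E(R)=\NN_W(R)\ge SR^s$. Also $G_{s-1}\ge5m$, by Lemma \ref{mono} or because $s=1$. If $\dim(V_i\cap E)=s$, then $V_i\subset E\subset W$, and we use (\ref{second}). For the other $i$ we use (\ref{first}). Summation gives (\ref{total}).

Since $\frac14+\frac1{16}+\frac3{10}+\frac18+\frac1{2\pi}<1$, some $x\in\Lambda_E$ lies outside $B$, outside every $V_i$, and outside the set of Lemma \ref{size}. As $r=5t\delta^2\Phi$, it satisfies both bounds.
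\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $\Phi\le\Psi$. Clearly $T\le(S\HH(W))^{1/(w-s)}$ and $R_0\le\HH(W)^{1/w}=F_0$. Let $l\ge1$ and $R=F_l$. Suppose that $j$ attains the minimum defining $F_l$, and put $n_0=w-j+1>l$. All slopes are at least $1$, so $\mu_{n_0}^j\le\HH(W)\le R^j$, and thus $n\ge n_0$. Define $Q$ by $Q^{n_0-1}=R^w/\HH(W)$. The definition of $F_l$ gives $Q\ge R\geq1$ and $Q^{n_0-l}\ge m$. For $1\le i\le l$,
$$\nu_i\cdots\nu_n\ge\frac{R^{w-i+1}}{\HH(W)}\ge Q^{n_0-i},\qquad\frac{n-l}{n-i}\ge\frac{n_0-l}{n_0-i}.$$
Hence $G_l\ge Q^{n_0-l}\ge m$. By the second part of Lemma \ref{mono}, $R_l\le R=F_l$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We need one consequence of (D): a space $E$ of dimension $n\le w$ has, for each $j\le n$, a subspace $F$ with
\begin{equation}\label{flag}
\dim F=j,\qquad\HH(F)\ll\mu_1\cdots\mu_j .
\end{equation}
By (A) and (C) it is enough to see this when all slopes equal $\mu$. In that case every quotient $E/F$ has height at most $\mu^{\dim E/F}$. So (D) lets us enlarge $F$ by one dimension at a time, each step multiplying its height by $\ll\mu$.

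The next proof follows the induction on hyperplanes of \cite{BCV}, adapted to number fields and keeping track of heights.

\begin{lem}\label{cover}
Let $E$ be $R$-bounded of dimension $n\le w$, and let $1\le l<n$. The points of $E$ with $\HH(x)\le R$ are covered by a nonempty family $\mathcal V$ of subspaces of dimension at most $l$ such that
$$|\mathcal V|\ll\NN_E(R)^{d\frac{n-l}{n-1}},\qquad\sum_{V\in\mathcal V}\NN_V(R)^d\ll\NN_E(R)^d .$$
\end{lem}

\begin{proof}
We use induction on $n$. Let $p=G_{n-1}\le\NN_E(R)^{1/(n-1)}$, and choose $i<n$ with $\nu_i\cdots\nu_n=p^{n-i}$. By (\ref{flag}) there is $A\subset E^\vee$ of dimension $n-i+1\ge2$ with $\HH(A)\ll p^{n-i}/R^{n-i+1}$.

Let $\HH(x)\le R$ and $A'=A\cap x^\perp\ne0$. If $A'\ne A$, apply (A) to $A/A'\to(Kx)^\vee$ to get $\HH(A')\le R\,\HH(A)$. Whether or not $A'=A$, we have $\HH(A')\ll(p/R)^{\dim A'}$. By (D), $x$ is annihilated by some $a\in E^\vee\setminus\{0\}$ with $\HH(a)\le y=Cp/R$, where $1\le C\ll1$. By (C), $x$ lies in $U=(a^\perp)(R)$.

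Let $\mathcal U$ be the set of subspaces $U$ obtained in this way. Lemma \ref{water} gives $\NN_{E^\vee}(y)\ll p$, so $|\mathcal U|\ll p^d$ by Lemma \ref{count} with $k=1$. The slopes of $U^\perp/Ka\cong(a^\perp/U)^\vee$ are less than $1/R\le y$. Hence $U^\perp$ is $y$-bounded. If $k=\dim U^\perp$, then
$$\frac{\NN_U(R)}{\NN_E(R)}=\frac1{R^k\HH(U^\perp)}\le p^{-k}\frac{y^k}{\HH(U^\perp)} .$$
Lemma \ref{count} now gives $\sum_{U\in\mathcal U}\NN_U(R)^d\ll\NN_E(R)^d$. If $\mathcal U$ is empty, take $\mathcal V$ to consist of the zero subspace. Otherwise, if $l=n-1$, take $\mathcal V=\mathcal U$.

If $l<n-1$, put $e=(n-1-l)/(n-2)\in(0,1]$. Keep each $U$ of dimension at most $l$, and replace every other $U$ by the family given by the induction hypothesis. The bound on $\sum\NN_V(R)^d$ persists. Each $U$ contributes $\ll\NN_U(R)^{de}$ subspaces, so by H\"older's inequality
$$|\mathcal V|\ll|\mathcal U|^{1-e}\NN_E(R)^{de}\ll\NN_E(R)^{d\left(\frac{1-e}{n-1}+e\right)}=\NN_E(R)^{d\frac{n-l}{n-1}}.\qedhere$$
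\end{proof}

\begin{proof}[Proof of (i)]
Suppose first that $E=W(R)$ has dimension $n>l\ge1$. Let $j$ attain the minimum in (\ref{Gl}), and take $F\subset E$ of dimension $j-1$ as in (\ref{flag}). Then $E/F$ is $R$-bounded and $\NN_{E/F}(R)\ll\nu_j\cdots\nu_n$. A point of $W$ with $\HH(x)\le R$ lies in $E$, and its image in $E/F$ is zero or has height at most $R$. Apply Lemma \ref{cover} to $E/F$, with $l-j+1$ in place of $l$, and take preimages. A preimage $V$ of dimension $l$ satisfies $R^l/\HH(V)\le R^{j-1}\NN_{V/F}(R)/\HH(F)$, while $R^{j-1}\NN_{E/F}(R)/\HH(F)=\NN_W(R)$. Thus the points of $W$ of height at most $R$ are covered by a family $\mathcal V$ of subspaces of dimension at most $l$ with
\begin{equation}\label{family}
|\mathcal V|\le C_0G_l^d,\qquad\sum_{V\in\mathcal V,\ \dim V=l}\HH(V)^{-d}\le C_0\big(\NN_W(R)/R^l\big)^d,
\end{equation}
where $1\le C_0\ll1$.

Now put $c=2C_0$, $R=\Phi/c$ and $n=\dim W(R)$. We cover the points of height at most $R$ by an admissible collection. A subspace of $W$ of dimension less than $s$ lies in infinitely many $s$-dimensional subspaces of $W$. By Northcott's theorem, it can therefore be enlarged to one whose contribution to $\sum\HH(V_i)^{-d}$ is as small as we wish.

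If $n<s$, enlarge $W(R)$. If $n\ge s$ and $\Phi=R_{s-1}$, then $s\ge2$, since $R_0=\mu_1$. Use (\ref{family}) with $l=s-1$. By Lemma \ref{mono} we have $|\mathcal V|\le M$, and we enlarge all members of $\mathcal V$.

There remains the case $n\ge s$ and $\Phi=\min\{R_s,T\}$. Here $T>0$, so $S\mu_1\cdots\mu_s\ge1$. If $n=s$, the single subspace $W(R)$ is admissible. If $n>s$, use (\ref{family}) with $l=s$. Again $|\mathcal V|\le M$. Since $R\le T/c$, we have $\NN_W(R)/R^s=R^{n-s}/(\mu_1\cdots\mu_n)\le S/c$. So the sum in (\ref{family}) is at most $S^d/2$, which leaves room to enlarge the members of lower dimension.
\end{proof}

\begin{proof}[Proof of (ii)]
Regard $\Phi$ as a function of numbers $1\le\mu_1\le\dots\le\mu_w$. It is nondecreasing in each of them. Compute $F_l$ and $\Psi$ with $h$ in place of $\HH(W)$, and put $R=\Psi/2$. We first find $\mu_i$ with product $h$ and $\Phi\ge R$.

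If $R\le h^{1/w}$, take all $\mu_i$ equal. Otherwise let $j\le w$ be the least positive integer with $R^j\ge h$. Put $n_0=w-j+1$ and
$$(\mu_1,\dots,\mu_w)=(1,\dots,1,\ h/R^{j-1},\ R,\dots,R),$$
with $h/R^{j-1}$ in position $n_0$.

We claim that $F_l>R$ implies $R_l\ge R$. Here $l\ge1$, as $F_0=h^{1/w}$. If $n_0\le l$, then $R_l\ge\mu_{l+1}=R$. If $n_0>l$, then $F_l>R\ge h^{1/j}$ forces
$$m^{\frac{n_0-1}{n_0-l}}\,h>R^w,\qquad\text{and hence}\qquad m\ge R^{n_0-l}.$$
Consider the term of index $n$ in (\ref{Rl}). If $n>n_0$, it is at least $\mu_n=R$. If $n\le n_0$, it is at least $(m^{(n-1)/(n-l)}\mu_1\cdots\mu_n)^{1/n}$. This is at least $R$, by the first inequality when $n=n_0$, and by the second when $n<n_0$, since $(n+1-l)(n-1)\ge n(n-l)$. The claim follows.

If $F_{s-1}>R$, we get $\Phi\ge R$. If not, then $F_s>R$ and $Sh>R^{w-s}$. So $R_s\ge R$, and $S\mu_1\cdots\mu_n\ge Sh/R^{w-n}\ge R^{n-s}$ for $s\le n\le w$. Thus $T\ge R$, and again $\Phi\ge R$.

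Finally, put $a_i=\lceil2^{w/2}\mu_i\rceil$, and let $W\subset K^{w+1}$ be the hyperplane
$$x_0+a_1x_1+a_1a_2x_2+\dots+a_1\cdots a_wx_w=0 .$$
Then $h\le a_1\cdots a_w\le\HH(W)\ll h$. The basis vectors $a_ie_{i-1}-e_i$ of $W$ have heights at most $\sqrt2\,a_i$. By (C), the $i$-th slope of $W$ is at most $\sqrt2\,a_i$. As the product of the slopes is $\HH(W)$, the $i$-th slope is also at least $2^{-(w-1)/2}a_i\ge\mu_i$. So $\Phi\ge R$ for this $W$. Replacing $h$ by $\HH(W)$ changes $\Psi$ by a factor $\ll1$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $X=\delta^2/2d\ge1$. Let $J$ be the set of pairs $(\fb,(h_\sigma))$, where $\fb\ne0$ is an ideal of $O_K$, $h_\sigma=h_{\bar\sigma}\in\{1,2,4,\dots\}$, and $\mathrm N\fb\prod_\sigma h_\sigma\le X^d$. Summing $(X^d/\mathrm N\fb\prod h_\sigma)^2$ over all $\fb$ and $(h_\sigma)$ shows that
$$1\le|J|\le X^{2d}\big(\tfrac43\zeta(2)\big)^d\le|\DD_K|^2 .$$

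Let $Q$ be a large integer; $o(1)$ refers to $Q\to\infty$. For each $j=(\fb,(h_\sigma))\in J$ fix generators $\alpha_j,\beta_j$ of the fractional ideal $\fd\fb^{-1}$. Since $\fd$ is a lattice in $K\otimes\mathbb R$, we can choose $\gamma_j\in\fd$ with $Qh_\sigma<|\sigma\gamma_j|\le(1+o(1))Qh_\sigma$ for all $\sigma$. Let $W$ consist of the vectors
$$x=\Big(z,\ Qz,\ \big(\alpha_jy_j,\ \beta_jy_j,\ \gamma_j(2dy_j-z)\big)_{j\in J}\Big),\qquad z,y_j\in K,$$
and let $V$ be the hyperplane $z=0$. Then $w=|J|+1$. The vector $x$ is integral exactly when $z\in O_K$ and $y_j\in\fb\fd^{-1}$ for each $j=(\fb,(h_\sigma))$.

The space $V$ is an orthogonal sum of lines, of heights
$$(1+o(1))\,2dQ\,\delta^{-2}\Big(\mathrm N\fb\prod_\sigma h_\sigma\Big)^{1/d}\le(1+o(1))Q .$$
Taking $z=1$ and all $y_j=1/2d$ bounds the quotient norms, and gives $\HH(W/V)\le(1+o(1))Q$. By (C), $\mu_w\le(1+o(1))Q$. For $M=1$ we have $R_l=\mu_{l+1}$, so $\Phi\le(1+o(1))Q$. It therefore suffices to show that $H(x)>XQ/2=\delta^2Q/4d$ on $W\setminus V$.

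Suppose that $H(x)\le XQ/2$, and scale $x$ so that $z=1$. The coordinates of $x$ generate $\fb^{-1}$ for some integral ideal $\fb$. Since $Q$ is a coordinate, there are $h_\sigma\in\{1,2,4,\dots\}$ with $Qh_\sigma/2<\max_i|\sigma x_i|\le Qh_\sigma$. The bound on $H(x)$ shows that $j=(\fb,(h_\sigma))$ belongs to $J$. As $\alpha_jy_j,\beta_jy_j\in\fb^{-1}$, we have $y_j\in\fd^{-1}$, so $\operatorname{Tr}y_j\in\mathbb Z$. On the other hand, $|\sigma\gamma_j|\,|2d\,\sigma y_j-1|\le Qh_\sigma$ gives $|2d\,\sigma y_j-1|<1$ for every $\sigma$. Summing over $\sigma$, we get $|\operatorname{Tr}y_j-\frac12|<\frac12$, which is impossible.
\end{proof}

\section{Corollaries}

\begin{cor}\label{cor1}
The point of Theorem \ref{main} satisfies (\ref{simple}).
\end{cor}

\begin{proof}
Put $k=w-l$ and $R=(m\HH(W))^{1/k}$. It is enough to show that $F_l\le R$, and then to take $l=s-1$. This is clear for $l=0$. For $l\ge1$, let $j\le k$ be the least positive integer with $R^j\ge\HH(W)$. Then $m=R^k/\HH(W)\le R^{k-j+1}$, so
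$$m^{\frac{w-j}{k-j+1}}\HH(W)=R^k\,m^{\frac{l-1}{k-j+1}}\le R^{w-1}\le R^w .\qedhere$$
\end{proof}

The two applications in Section 4 of \cite{F1} improve accordingly. The first is a non-vanishing point for a product of linear forms, for which \cite{F1} gives a height of order $M^{1/d}$.

\begin{cor}
Let $L_1,\dots,L_M$ be nonzero linear forms over $K$ in $N\ge3$ variables, and let $S^d=\sum_i\HH(L_i)^{-d}$, where $\HH(L_i)$ is the height of the coefficient vector. There is $x\in O_K^N$ with $\prod_iL_i(x)\ne0$ and
$$H(x)\le\CC_K(N)\max\Big\{M^{\frac{N-1}{2Nd}},\ \min\big\{M^{\frac{N-1}{Nd}},\ S\big\}\Big\}.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $W=K^N$ and $V_i=\ker L_i$, so that $\HH(V_i)=\HH(L_i)$. Take $j=1$ in $F_{N-1}$ and $F_{N-2}$.
\end{proof}

The order $M^{(N-1)/Nd}$ alone also follows from \cite{BHPT,DH}. The second application is the extension of a subspace by one vector. Corollary \ref{cor1} with $M=1$ and $s=w-1$ gives the following.

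\begin{cor}
Let $V$ be a subspace of $W$ of dimension $w-1\ge1$. Then $W=V+Kx$ for some $x\in O_K^N$ with
$$H(x)\le\CC_K(w)\max\Big\{\frac{\HH(W)}{\HH(V)},\ \HH(W)^{1/2}\Big\}.$$
\end{cor}

\end{document}
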